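\documentclass[a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Hs}{\mathcal{H}_k^*}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\alp}{\alpha}
\newcommand{\Sig}{\Sigma}
\newcommand{\sse}{\subseteq}
\newcommand{\Pref}{\operatorname{Pref}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\begin{document}

\title{On the Size of Iterated Bounded Hairpin Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kopecki proved that the iterated bounded hairpin completion of a language can be expressed by union, intersection with regular sets, and concatenation with regular sets. For the length bound $m$ his expression, written out, has $2^{\Theta(m^2)}$ operations. It turns a non-deterministic automaton with $n$ states into one with $2^{\Oh(m^2)}n$ states, while his lower bound is $2^m$.

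We give a representation with $\Oh(mq^m)$ operations, where $q$ is the size of the alphabet, and we close the gap for automata. If the length bounds for the two ends of a word are $\mu\le m$, then
\[
 \Oh\bigl(q^m\,(m+n\cdot\min\{n,\mu+1\})\bigr)
\]
states always suffice. This is optimal up to a constant factor as soon as $n$ exceeds a constant multiple of $\log (m+2)$, for every alphabet with at least two letters, every involution, and every primer length.
\end{abstract}

\section{Introduction}

A single strand of DNA can fold back on itself when one of its ends is the Watson--Crick complement of an inner segment. A polymerase may then prolong the folded end, using the unpaired part of the strand as a template. Writing a bar for the reverse complement, the strand $x\alp\beta\ov\alp$ becomes $x\alp\beta\ov\alp\,\ov x$. Cheptea, Mart\'{\i}n-Vide, and Mitrana \cite{CMM} turned this reaction into an operation on formal languages, the \emph{hairpin completion}. In the \emph{bounded} variant of Ito, Leupold, Manea, and Mitrana \cite{ILMM} the length of $x$ is at most a given number $m$.

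The context-free, context-sensitive, and recursively enumerable languages are closed under iteration of the bounded operation \cite{ILMM}. The regular case was settled by Kopecki \cite[Theorem~3.1]{Kop}, who represented the iterated bounded hairpin completion of an arbitrary language $L$ by an expression over $L$ with union, intersection with regular sets, and concatenation with regular sets. His construction raises the length bound one unit at a time, and each increase uses exponentially many copies of the previous expression. Starting from a non-deterministic finite automaton (NFA) with $n$ states it produces $2^{\Oh(m^2)}n$ states. He also gave a language over six letters which requires $2^m$ states \cite[Theorem~4.1]{Kop}.

Later work went in other directions. Kari, Kopecki, and Seki \cite{KKS1,KKS2} studied when the unbounded iteration of a single word is regular, and Okubo and Yokomori \cite{OY} proved closure properties of the related hairpin incompletion. To our knowledge, neither of the two bounds from \cite{Kop} has been improved.

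Let $q$ be the size of the alphabet, and let $\mu\le m$ be the length bounds for the two ends of a word. In Section~\ref{sec:rep} we construct a representation with $\Oh((\mu+1)q^m)$ operations (Theorem~\ref{thm:rep}). We cut a derivation into stages according to the side on which essentially new words are attached. There may be many stages, but on average all except two of them contribute only a bounded amount of information.

In Section~\ref{sec:nfa} we show that the worst-case size of an NFA is
\[
 \Theta\bigl(q^m\,(m+n\cdot\min\{n,\mu+1\})\bigr)
\]
(Theorem~\ref{thm:nfa}). The upper bound holds for all parameters, and the lower bound holds for $n\ge c_0\log(m+2)$ with a constant $c_0$. For instance, if $n\ge m$ and $m$ is large, the iterated bounded hairpin completion ($\mu=m$) needs $\Theta(mq^mn)$ states, and its one-sided version ($\mu=0$) needs $\Theta(q^mn)$ states.

From \cite{Kop} we take the parameterized operation, the notion of $\alp$-prefixes, and two basic facts about them. These are marked, and reproved in the form we need, in Section~\ref{sec:prefixes}.

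\section{Definitions and Notation}

We fix an alphabet $\Sig$ with $q\ge2$ letters, an involution $a\mapsto\ov a$ on $\Sig$, which may have fixed points, and an integer $k\ge1$. Unless stated otherwise, constants, including those hidden in $\Oh$, $\Omega$, and $\Theta$, depend only on $q$ and $k$. We put $\ov{a_1\cdots a_j}=\ov{a_j}\cdots\ov{a_1}$ and apply the bar to languages elementwise. The empty word is $\e$. We write $u\le v$ if $u$ is a prefix of $v$, and $u<v$ if it is a proper prefix. The set of prefixes of $v$ is $\Pref(v)$. Two words are \emph{comparable} if one is a prefix of the other. For $|d|\ge k$, the word $\hat d$ is $d$ without its last $k$ letters.

An NFA may have several initial states, and its \emph{size} is its number of states. We allow $\e$-transitions, as they can be removed without adding states. Sizes add up under union and concatenation. An NFA for $K$ becomes one for the quotient $u^{-1}Kv^{-1}=\{z\mid uzv\in K\}$ by a change of its initial and final states. Hence
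\begin{equation}\label{eq:quot}
 K\cap u\Sig^*v=u\,(u^{-1}Kv^{-1})\,v
\end{equation}
needs at most $|uv|+2$ additional states.

\subsection{The Hairpin Completion}

Throughout the paper, $\ell,r\in\N$ are length bounds and
\[
 m=\max\{\ell,r\},\qquad \mu=\min\{\ell,r\}.
\]
For $\pi\in\Sig^k$ and $x,\beta\in\Sig^*$, a \emph{left step} and a \emph{right step} have the respective forms
\[
 \pi\beta\ov\pi\,\ov x\to x\pi\beta\ov\pi\,\ov x\quad(|x|\le\ell),
 \qquad
 x\pi\beta\ov\pi\to x\pi\beta\ov\pi\,\ov x\quad(|x|\le r).
\]
In both cases we call $\pi$ the \emph{primer}, $x$ the \emph{extension}, and $x\pi$ the \emph{stem} of the step. A \emph{derivation} is a sequence of steps, and the iterated parameterized hairpin completion of $L$ is
\[
 \Hs(L,\ell,r)=\{z\mid w\to^*z\text{ for some }w\in L\}.
\]
The case $\ell=r$ is the iterated bounded hairpin completion. The map $z\mapsto\ov z$ exchanges left and right steps and preserves stems. Whenever we argue by symmetry, we apply this map and exchange $\ell$ and $r$.

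A step with stem $d$ produces a word in $d\Sig^*\ov d$. Let $\alp$ be the prefix of length $k$ of the first stem of a derivation. By induction, all words after the first step lie in $\alp\Sig^*\ov\alp$, all stems begin with $\alp$, and all steps except possibly the first have the primer $\alp$.

\begin{example}
Suppose that $u$ and $v$ begin with $\alp$, that $|u|\le r$, and that $|uv|\le\ell$. For $w=u\alp\beta\ov\alp\,\ov v$ we have
$w\to w\ov u\to uv\,w\ov u$. An automaton which is in the middle of $w$ should know the word $uv$, and also where it is cut into $u$ and $v$. This suggests the factor $(\mu+1)q^m$ in our bounds.
\end{example}

\section{Representing the Iterated Bounded Hairpin Completion}\label{sec:rep}

An expression is \emph{simple} if it is built from one language variable by union, intersection with sets of the form $u\Sig^*v$, and concatenation with regular sets on either side. Expressions are written out as terms, so a repeated subexpression is counted each time it occurs. The sizes of the regular sets are not counted here; they are accounted for in Section~\ref{sec:nfa}.

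\begin{theorem}\label{thm:rep}
Let $\ell,r\in\N$.
\begin{enumerate}
\item One can construct a simple expression $E$ with $\Oh((\mu+1)q^m)$ operations such that every language $L$ satisfies
\begin{equation}\label{eq:rep}
 \Hs(L,\ell,r)=E(L)\cup\Hs(L\cap\Sig^{<m+2k},\ell,r).
\end{equation}
The last language is regular and can be computed from the finite set $L\cap\Sig^{<m+2k}$.
\item If a simple expression $E$ satisfies \eqref{eq:rep} for all regular $L$, then the variable occurs $\Omega((\mu+1)q^m)$ times in $E$.
\end{enumerate}
\end{theorem}

With the operations of \cite{Kop} the short words need no separate treatment. Indeed, the last language in \eqref{eq:rep} is the union of the $\Oh(q^m)$ languages $\Hs(\{w\},\ell,r)\cap\Sig^*(L\cap\{w\})\Sig^*$ with $|w|<m+2k$. This gives the following sharpening of \cite[Theorem~3.1]{Kop}.

\begin{corollary}
The language $\Hs(L,\ell,r)$ is effectively represented by an expression over $L$, the same for all $L$, with $\Oh((\mu+1)q^m)$ unions, intersections with regular sets, and concatenations with regular sets.
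\end{corollary}

\subsection{$\alp$-Prefixes}\label{sec:prefixes}

Fix $\alp\in\Sig^k$. For $d\in\alp\Sig^*$ and $j\in\N$ let
\[
 P(d)=\{x\mid x\alp\le d\},\qquad P(d,j)=P(d)\cap\Sig^{\le j},\qquad \Pi(d)=P(d)^*\Pref(d).
\]
The elements of $P(d)$ are the \emph{$\alp$-prefixes} of $d$. The set $\Pi(d)$ is closed under taking prefixes. Let $\varphi=(1+\sqrt5)/2$, and note that $\varphi<q$. The first two statements of the next lemma are essentially \cite[Lemma~3.3]{Kop}.

\begin{lemma}\label{lem:pref}
Let $d\in\alp\Sig^*$ and $y\in P(d)^*$.
\begin{enumerate}
\item $\alp\le y\alp$.
\item $P(yd)\sse P(d)^*$.
\item The number of words of length $j$ is at most $\varphi^j$ in $P(d)^*$, and at most $3\varphi^j$ in $\Pi(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=y_1\cdots y_t$ with $y_i\in P(d)$. Both $\alp$ and $y_i\alp$ are prefixes of $d$, so statement~1 follows by induction on $t$. Let $x\alp\le yd$. Either $x=yx'$ with $x'\alp\le d$, or $x=y_1\cdots y_{i-1}x'$ with $x'<y_i$. In the second case statement~1 gives $x'\alp\le y_i\alp\le d$. This proves statement~2.

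For statement~3 we choose a set $Q$ of non-empty words with $Q^*=P(d)^*$ and $\sum_{x\in Q}\varphi^{-|x|}\le1$. The set $P(d)$ has at most one word of each length. If it contains no letter, we take $Q=P(d)\setminus\{\e\}$, since $\sum_{j\ge2}\varphi^{-j}=1$. If it contains a letter $a$, then $a$ is the first letter of $\alp$. Hence $x,x'\in P(d)$ and $|x'|=|x|+1\ge2$ imply $x'=xa$, and we omit every such $x'$. The remaining lengths differ by at least two, and $\varphi^{-1}+\varphi^{-3}+\dots=1$.

By induction on $j$, the set $Q^*$ has at most $\sum_{x\in Q}\varphi^{j-|x|}\le\varphi^j$ words of length $j\ge1$. The bound for $\Pi(d)$ follows from $\sum_{i=0}^{j}\varphi^i\le3\varphi^j$.
\end{proof}

The derivability asserted in the next lemma is the idea behind \cite[Lemma~3.5]{Kop}; see also \cite{KKS2}. We need some control over the order of the steps as well.

\begin{lemma}\label{lem:free}
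Let $d\in\alp\Sig^*$, $z\in d\Sig^*\ov d$, $X\in P(d,\ell)^*$, and $Y\in P(d,r)^*$. There is a derivation $z\to^*Xz\ov Y$ in which every stem is a prefix of $d$, and also a prefix of the stem of the latest preceding step on the opposite side, if there is such a step.
\end{lemma}

\begin{proof}
Write $X=x_s\cdots x_1$ and $Y=y_t\cdots y_1$ with $x_i\in P(d,\ell)$ and $y_i\in P(d,r)$. By induction on $s+t$ we find such a derivation with left extensions $x_1,\dots,x_s$ and right extensions $y_1,\dots,y_t$, in these orders. Let $s+t>0$. By symmetry we may assume that $s\ge1$, and that $t=0$ or $|x_s|\le|y_t|$. The word $x_{s-1}\cdots x_1z\ov Y$ lies in $\alp\Sig^*\ov d$ if $t=0$, and in $\alp\Sig^*\ov{y_t\alp}$ otherwise. As $x_s\alp$ is a prefix of $d$, and of $y_t\alp$ if $t\ge1$, we can finish with a left step with extension $x_s$.
\end{proof}

\subsection{Records}

Consider a derivation whose first stem begins with $\alp$. Its first step is a \emph{record}. A later step is a record if its extension does not belong to $P(c)^*$, where $c$ is the stem of the latest preceding record.

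\begin{lemma}\label{lem:record}
Suppose that a record with stem $c$ produces the word $z$. Until the next record, all words have the form $Xz\ov Y$ with $X\in P(c,\ell)^*$ and $Y\in P(c,r)^*$. If the next record is applied to $Xz\ov Y$ and has the stem $c'$, then $Yc<c'$ if it is a left step, and $Xc<c'$ if it is a right step.
\end{lemma}

\begin{proof}
A word of length at most $j$ in $P(c)^*$ lies in $P(c,j)^*$, which gives the first claim. If the next record is a left step, then $c'$ and $Yc$ are prefixes of $Y\ov z\,\ov X$. By Lemma~\ref{lem:pref}, $c'\le Yc$ would put its extension into $P(c)^*$. The other case is symmetric.
\end{proof}

We may therefore replace the steps between consecutive records, and those after the last record, by the derivations from Lemma~\ref{lem:free}. This changes neither the records nor the derived word. We call the resulting derivation \emph{normal}.

\subsection{Stages and Chains}

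Let $L$ be a language and $H=\Hs(L,\ell,r)$. A \emph{left stage} is a tuple $\sigma=(\pi,b,s,y)$ with
\[
 \pi\in\Sig^k,\qquad b\in\alp\Sig^*,\qquad s,y\in P(b)^*,
\]
whose \emph{stem} $d=ysb$ has length at most $\ell+k$. It will describe a part of a derivation in which all records are left steps. Typically, this part starts from a word in $\pi\Sig^*\ov b$, it appends $\ov s$ before its first left step, and it appends $\ov y$ between its left steps. The individual records are not specified.

Let $V_\sigma$ be the set of suffixes of $d$ that lie in $P(b)^*b$. It has at most $|ys|+1$ elements. For $v\in V_\sigma$ and $\pi_1\in\{\pi,\alp\}$, let $T_\sigma(\pi_1,v)$ consist of all words $x_g\cdots x_1$, with $g\ge1$, for which there are words $v_1=v,v_2,\dots,v_g$ such that
\begin{equation}\label{eq:T}
 x_h\pi_h\le v_h\ \text{ and }\ v_{h+1}\in P(x_h\pi_h,r)^*\,v_h\quad(1\le h<g),
 \qquad x_g\pi_g=v_g=d.
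\end{equation}
Here $\pi_h=\alp$ for $h\ge2$. By Lemma~\ref{lem:pref} and induction, $v_h\in V_\sigma$ and $P(v_h)\sse P(b)^*$ for all $h$.

\begin{lemma}\label{lem:T}
Let $v\in V_\sigma$ and $d=y'v$.
\begin{enumerate}
\item If $\tau\in T_\sigma(\pi_1,v)$ and $z\in\pi_1\Sig^*\ov v$, then $z\to^*\tau z\ov{y'}$, and this word lies in $d\Sig^*\ov d$.
\item In \eqref{eq:T} we have $x_g=\hat d$ and $x_1\pi_1\in\Pi(b)$. Moreover, $x_h\in P(b)^*$ whenever $\pi_h=\alp$.
\item $T_\sigma(\pi_1,v)$ is accepted by an NFA of size $\Oh((|ys|+1)^2|d|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A word in $\pi_h\Sig^*\ov{v_h}$ admits the left step with stem $x_h\pi_h$. The result begins with this stem, so it admits any sequence of right steps with extensions in $P(x_h\pi_h,r)$. For $h<g$ this leads to a word in $\alp\Sig^*\ov{v_{h+1}}$. The last step has the stem $d$, and statement~1 follows. Statement~2 holds because $v_h\in P(b)^*b$ and $P(v_h)\sse P(b)^*$.

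For $h<g$ and given $v_h$, $v_{h+1}$, and $\pi_h$, the admissible words $x_h$ are prefixes of $v_h$, so a single path with several exits accepts them. We take two such paths for each pair in $V_\sigma\times V_\sigma$, one for $h=1$ and one for $h>1$, and one more path for $x_g$. Joining matching paths by $\e$-transitions proves statement~3.
\end{proof}

We associate two operators with $\sigma$:
\begin{align*}
 \Phi_\sigma(K)&=T_\sigma(\pi,sb)\,\bigl(K\cap\pi\Sig^*\ov b\bigr)\,\ov{ys},\\
 \Psi_\sigma(K)&=\Phi_\sigma(K)\cup S_\sigma,
\end{align*}
where
\[
 S_\sigma=\bigcup_{\substack{v,v'\in V_\sigma\\ d=y'v}}
 T_\sigma(\alp,v)\,\Bigl(H\cap\alp\Sig^*\ov v\cap\Pref(v')\,\ov{\Pref(v)}\Bigr)\,\ov{y'}.
\]
The set $S_\sigma$ takes care of words that are too short when the stage begins. It is regular, it depends only on the words of length at most $2(m+k)$ in $H$, and it is contained in $H\cap d\Sig^*\ov d$ by Lemma~\ref{lem:T}. \emph{Right stages} and their operators are defined by symmetry.

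A \emph{chain} $C$ is a sequence of stages $\sigma_j=(\pi^{(j)},b_j,s_j,y_j)$ with stems $d_j$, for $1\le j\le t$ and $t\ge1$. The stages belong to the same $\alp\in\Sig^k$, they are alternately left and right, and they satisfy the following conditions.
\begin{enumerate}
\item[(C1)] We have $s_1=\e$. For $j\ge2$ we have $\pi^{(j)}=\alp$, $d_j=\hat d_j\alp$, and $d_{j-1}<b_j$. Furthermore, $s_j\in P(d_{j-1},r)^*$ if $\sigma_j$ is a left stage, and $s_j\in P(d_{j-1},\ell)^*$ otherwise.
\item[(C2)] Every stage with $j\ge3$ is of one of two types:
\begin{align*}
 \text{\emph{long}:}\quad& b_j=\hat d_{j-1}\,u_j\,d_{j-2}\,f_j
   &&\text{with }u_j\in P(b_{j-1})^*\text{ and }f_j\in\Sig^*,\\
 \text{\emph{short}:}\quad& b_j=\hat d_{j-1}\,u_j\,\alp
   &&\text{with }u_j\in P(b_{j-1})^*\setminus P(d_{j-1})^*.
\end{align*}
\end{enumerate}
The types and the words $u_j$, $f_j$ are part of the chain. The first two stages are called long, too, and we define $f_1$ and $f_2$ by $b_1=f_1$ and $b_2=d_1f_2$. The stems grow and the sides alternate, so
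\begin{equation}\label{eq:len}
 k+j-1\le|d_j|\le m+k\quad\text{for all }j,\qquad |d_j|\le\mu+k\quad\text{for }j<t.
\end{equation}
In particular there are finitely many chains, and they do not depend on $L$. We put
\[
 \Psi_C(L)=P(d_t,\ell)^*\;\Psi_{\sigma_t}\bigl(\cdots\Psi_{\sigma_1}(L)\cdots\bigr)\;\ov{P(d_t,r)^*}
\]
and define $\Phi_C(L)$ in the same way with the operators $\Phi_{\sigma_j}$.

\begin{lemma}\label{lem:chains}
We have $H=L\cup\bigcup_C\Psi_C(L)$, where $C$ ranges over the chains for all $\alp\in\Sig^k$. Every word derived from some $w\in L$ with $|w|\ge m+2k$ lies in $L\cup\bigcup_C\Phi_C(L)$.
\end{lemma}

\begin{proof}
By induction on $j$, the language $\Psi_{\sigma_j}(\cdots\Psi_{\sigma_1}(L)\cdots)$ is contained in $H\cap d_j\Sig^*\ov{d_j}$. Indeed, (C1) and Lemma~\ref{lem:free} allow us to attach $s_j$, and then Lemma~\ref{lem:T} applies. One more application of Lemma~\ref{lem:free} gives $\Psi_C(L)\sse H$.

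Conversely, consider a normal derivation $w\to^*z$ with $w\in L$ and at least one step. Divide its records into maximal groups of consecutive records on the same side, and let $t$ be the number of groups. Let $d_j$ be the stem of the last record of the $j$-th group, let $z_j$ be the word produced by this record, and let $z_0=w$. Lemma~\ref{lem:record} gives $z\in P(d_t,\ell)^*z_t\ov{P(d_t,r)^*}$. We construct a chain with $z_j\in\Psi_{\sigma_j}(\{z_{j-1}\})$ for all $j$. Fix $j$ and assume, by symmetry, that the $j$-th group consists of left steps.

\medskip\noindent\emph{The stage $\sigma_j$.}
Let $x_1\pi_1,\dots,x_g\pi_g=d_j$ be the stems of all left steps between $z_{j-1}$ and $z_j$, whether they are records or not. Suppose that the right steps append $\ov{s_j}$ before the first of them, and $\ov{Y_h}$ between the $h$-th and the next. With $y_j=Y_{g-1}\cdots Y_1$ we have
\begin{equation}\label{eq:stage}
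 z_j=x_g\cdots x_1\,z_{j-1}\,\ov{y_js_j}.
\end{equation}
None of these right steps is a record, so normality gives $Y_h\in P(x_h\pi_h,r)^*$. Also $s_1=\e$, and $s_j\in P(d_{j-1},r)^*$ if $j\ge2$.

Let $c$ be the stem of the latest record up to and including the $h$-th left step. Normality gives $|x_h\pi_h|\le|c|$, and repeated use of Lemma~\ref{lem:record} gives $|Y_{g-1}\cdots Y_h\,c|\le|d_j|$. As $d_j$ and $Y_{g-1}\cdots Y_hx_h\pi_h$ are both prefixes of $\ov{z_j}$, we can write
\[
 d_j=Y_{g-1}\cdots Y_h\,v_h\qquad\text{with}\qquad x_h\pi_h\le v_h.
\]
Thus \eqref{eq:T} holds. If $j=1$, let $b_1=v_1$. If $j\ge2$, then Lemma~\ref{lem:record} also gives $y_js_jd_{j-1}<d_j$, so $v_1=s_jb_j$ with $d_{j-1}<b_j$. In both cases $s_j\in P(b_j)^*$, and $Y_h\in P(v_h)^*\sse P(b_j)^*$ by induction on $h$. Hence $\sigma_j=(\pi_1,b_j,s_j,y_j)$ is a left stage that satisfies (C1).

\medskip\noindent\emph{The word $z_j$.}
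Let $w_h$ be the word to which the $h$-th left step is applied. It begins with $\pi_h$. Both $\ov{w_h}$ and $v_h$ follow the prefix $Y_{g-1}\cdots Y_h$ of $\ov{z_j}$, so they are comparable. Let $h$ be the least index with $|w_h|\ge|v_h|+k$; the index $g$ has this property. Then $w_h\in\pi_h\Sig^*\ov{v_h}$.

If $h=1$, then $z_{j-1}\in\pi_1\Sig^*\ov{b_j}$ and $z_j\in\Phi_{\sigma_j}(\{z_{j-1}\})$. This is always the case if $|w|\ge m+2k$. If $h>1$, then $w_{h-1}=\pi_{h-1}\ov\eta$ for a prefix $\eta$ of $v_{h-1}$, and
\[
 w_h=x_{h-1}\pi_{h-1}\,\ov{Y_{h-1}\eta}\in\Pref(v_{h-1})\,\ov{\Pref(v_h)}.
\]
Since $w_h\in H$ and $x_g\cdots x_h\in T_{\sigma_j}(\alp,v_h)$, we obtain $z_j\in S_{\sigma_j}$.

\medskip\noindent\emph{Condition} (C2).
Let $j\ge3$. We apply \eqref{eq:stage} and Lemma~\ref{lem:T}(2) to the right stage $\sigma_{j-1}$. They show that $\ov{z_{j-1}}$ begins with $\hat d_{j-1}Xd_{j-2}$ for some $X\in P(b_{j-1})^*$. This word and $b_j$ both follow the prefix $y_js_j$ of $\ov{z_j}$, so they are comparable. If $\hat d_{j-1}Xd_{j-2}\le b_j$, the stage is long.

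Otherwise, as $b_j$ ends with $\alp$ and $d_{j-1}<b_j$, we have $b_j=\hat d_{j-1}u_j\alp$ with $u_j\alp\le Xd_{j-2}\le Xb_{j-1}$. Lemma~\ref{lem:pref} gives $u_j\in P(b_{j-1})^*$. Suppose that $u_j\in P(d_{j-1})^*$. Then
\[
 P(b_j)\sse P(\hat d_{j-1}u_jd_{j-1})\sse P(d_{j-1})^*.
\]
But the extension of the first record of the $j$-th group lies in $P(b_j)^*$ by Lemma~\ref{lem:T}(2), and it lies outside $P(d_{j-1})^*$ by definition. This contradiction shows that the stage is short.
\end{proof}

\subsection{Counting Chains}

The words $f_j$ are the only unrestricted parts of the last stem of a chain. We measure the rest by the \emph{redundancy}
\[
 G=|d_t|-\sum_{j\text{ long}}|f_j|=\sum_{j=1}^tG_j,
 \qquad
 G_j=|y_js_j|+\begin{cases}
 0&\text{if }j\le2,\\
 |u_j|&\text{if }\sigma_j\text{ is short},\\
 |u_j|+|d_{j-2}|-k&\text{otherwise.}
 \end{cases}
\]

\begin{lemma}\label{lem:few}
For every integer $\kappa\ge1$, at most $q^\kappa+\kappa+2$ stages of a chain satisfy $G_j<\kappa$.
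\end{lemma}

\begin{proof}
By \eqref{eq:len}, a long stage with $j\ge\kappa+3$ has $G_j\ge\kappa$. There are fewer than $q^\kappa$ words of length less than $\kappa$. So it suffices to show that $u_i\ne u_j$ whenever $\kappa+3\le i<j$, both stages are short, and $|u_j|<\kappa$.

Let $i\le h<j$ and suppose that $u_j\in P(b_h)^*$. Since $d_{h-1}\le b_h$ and $|u_j|+k\le|d_{h-1}|$, we get $u_j\in P(d_{h-1})^*\sse P(b_{h-1})^*$. We start with $h=j-1$, where (C2) applies, and descend to $h=i$. This yields $u_j\in P(d_{i-1})^*$, whereas $u_i\notin P(d_{i-1})^*$.
\end{proof}

Consequently, the number of stages satisfies
\begin{equation}\label{eq:t}
 t\le t(G):=\min_{\kappa\ge1}\bigl(q^\kappa+\kappa+2+G/\kappa\bigr).
\end{equation}
The function $t(G)$ is non-decreasing, it does not depend on $\ell$ and $r$, and $t(G)/G\to0$.

The following notions are needed only in Section~\ref{sec:nfa}. Let $p$ be the index of the last long stage. The chain is \emph{shallow} if $p=1$ or
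\[
 b_p\in\hat d_{p-1}\,\Pi(b_{p-1})\Pi(b_{p-2})\cdots\Pi(b_1),
\]
and it is \emph{deep} otherwise. The \emph{outer part} of a deep chain is the sequence $(\sigma_p,\dots,\sigma_t)$. The redundancy of this outer part is $|d_t|-|b_p|=|y_ps_p|+\sum_{j>p}G_j$.

\begin{lemma}\label{lem:count}
There is a constant $\theta<1$ such that, for all $G\in\N$, there are
\begin{enumerate}
\item $\Oh((\mu+1)q^m\theta^G)$ chains of redundancy $G$,
\item $\Oh(q^m\theta^G)$ shallow chains of redundancy $G$, and
\item $\Oh(q^m\theta^G)$ outer parts of redundancy $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\theta$ with $\varphi/q<\theta<1$. We call a function of $G$ \emph{subexponential} if it is $\Oh((1+\delta)^G)$ for every fixed $\delta>0$. As $\sum_{\Lambda\le m+k}q^\Lambda=\Oh(q^m)$, it is enough to fix $\Lambda=|d_t|$ and to prove the bounds with $q^\Lambda$ in place of $q^m$.

The \emph{shape} of a chain consists of $t$, the side of $\sigma_1$, the types of the stages, and the lengths of all words $y_j$, $s_j$, $u_j$, $f_j$. Its \emph{skeleton} is the shape without the lengths $|f_j|$ of the last two long stages. If $i$ is any other long stage and $j$ is the second long stage after $i$, then $|f_i|\le|d_i|\le|d_{j-2}|$. The map $i\mapsto j$ is injective, so the lengths in a skeleton sum to at most $G+kt$. Hence there are at most
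\[
 \sum_{t\le t(G)}2^{t+1}\binom{G+(k+4)t}{4t}
\]
skeletons. By \eqref{eq:t}, this number is subexponential.

\medskip\noindent
1. Fix a skeleton. By \eqref{eq:len}, the length $|f_j|$ of the second last long stage, if there is one, has at most $\mu+k+1$ values. Then $|f_p|$ is determined by $\Lambda$ and $G$. Given the shape, we choose the primer $\pi^{(1)}$ and then, stage by stage, the words $u_j$, $f_j$, $s_j$, $y_j$; note that $f_1$ determines $\alp$. There are at most $q^{\Lambda-G}$ choices for the words $f_j$. Each of the other words lies in a set $P(b)^*$ with $b$ already chosen, and their total length is at most $G$. By Lemma~\ref{lem:pref}(3), at most $q^{k+\Lambda}(\varphi/q)^G$ chains have the given shape. This proves statement~1.

\medskip\noindent
2. For $p=1$ the count above has no factor $\mu+k+1$. For $p\ge2$ we fix $F=|f_p|$ in addition, so that the skeleton determines the shape. We choose the words as before, except that we choose $b_p$ directly, which determines $u_p$ and $f_p$. We have $b_p=\hat d_{p-1}\xi$, where
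\[
 \xi\in\Pi(b_{p-1})\cdots\Pi(b_1)\qquad\text{and}\qquad|\xi|=G_p-|y_ps_p|+F+k.
\]
By Lemma~\ref{lem:pref}(3) there are at most $\binom{|\xi|+t}{t}3^t\varphi^{|\xi|}$ such words. So the number of shallow chains with the given shape is at most
\[
 q^k\varphi^k\,3^t\binom{G+F+k+t}{t}\cdot q^\Lambda(\varphi/q)^{G+F}.
\]
Since $t\le t(G+F)$, the factor in front of $q^\Lambda$ is subexponential in $G+F$, and so is the number of skeletons. We obtain $\Oh(q^\Lambda\theta^{G+F})$ chains, and we sum over $F$.

\medskip\noindent
3. By Lemma~\ref{lem:few}, an outer part of redundancy $G$ has at most $t(G)+1$ stages. So there are subexponentially many choices for the number of stages, their sides, and the lengths of $y_p,s_p$ and of $u_j,s_j,y_j$ for $j>p$, which sum to $G$. There are at most $q^{\Lambda-G}$ choices for $b_p$. As all later stages are short, at most $\varphi^G$ choices remain.
\end{proof}

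\subsection{Proof of Theorem~\ref{thm:rep}}

Let $E(L)=L\cup\bigcup_C\Phi_C(L)$. This is a simple expression which can be constructed from $\ell$ and $r$, and Lemma~\ref{lem:chains} gives \eqref{eq:rep}. A chain of redundancy $G$ contributes $\Oh(t)\sse\Oh(G+1)$ operations. By Lemma~\ref{lem:count}, the total is
\[
 \Oh\Bigl((\mu+1)q^m\sum_{G\ge0}(G+1)\theta^G\Bigr)=\Oh((\mu+1)q^m).
\]
If $L$ is finite or regular, the sets $S_\sigma$ are computable, because steps never shorten a word. In this case Lemma~\ref{lem:chains} shows that $\Hs(L,\ell,r)$ is effectively regular. This completes statement~1.

For statement~2 we use Theorem~\ref{thm:nfa}(1), whose proof does not depend on it. Suppose that the variable occurs $M$ times in $E$, and that $L$ has an NFA of size $n$. By \eqref{eq:quot}, $E(L)$ has an NFA of size at most $Mn+c_E$, where $c_E$ depends only on $E$. For large $n$, the language $L$ of Theorem~\ref{thm:nfa}(1) has no word shorter than $m+2k$. Hence $E(L)=\Hs(L,\ell,r)$ and $Mn+c_E=\Omega((\mu+1)q^mn)$. Now let $n$ tend to infinity. \qed

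\section{The Size of NFAs for Iterated Bounded Hairpin Completions}\label{sec:nfa}

\begin{theorem}\label{thm:nfa}
There is a constant $c_0$ such that the following holds for all $\ell,r\in\N$ and $n\ge1$.
\begin{enumerate}
\item If $n\ge c_0\log(m+2)$, there is a language $L$, accepted by an NFA of size $n$, such that every NFA for $\Hs(L,\ell,r)$ has size
\[
 \Omega\bigl(q^m(m+n\cdot\min\{n,\mu+1\})\bigr).
\]
All words of $L$ have length $\Omega(n)$.
\item From any NFA of size $n$ for a language $L$ one can construct an NFA for $\Hs(L,\ell,r)$ of size
\[
 \Oh\bigl(q^m(m+n\cdot\min\{n,\mu+1\})\bigr).
\]
\end{enumerate}
\end{theorem}

\subsection{Proof of the Lower Bound}

We use the fooling set method of Birget \cite{Bir}. A family of pairs $(u_i,v_i)$ is a \emph{fooling set} for $H$ if all words $u_iv_i$ lie in $H$ and, for $i\ne j$, at least one of the \emph{crossed words} $u_iv_j$ and $u_jv_i$ does not. Every NFA for $H$ has at least as many states as the family has members.

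By symmetry, let $\ell=m$ and $r=\mu$. Let $0$ and $1$ be two different letters, with arbitrary complements, and let $\alp=0^k$ and $N=\lfloor(n-1)/7\rfloor$. We take $c_0$ so large that $N>4k$. The language
\[
 L=\Sig^N\,1^{2N}\,0^N\,1\,\ov1^{\,2N}\,(\Sig^N)^*
\]
has an NFA with $7N+1\le n$ states. Let $H=\Hs(L,\ell,r)$. The shortest words of $H$ have length $6N+1$, so $H$ needs $\Omega(n)$ states. This settles the claim for bounded $m$, and we assume from now on that $m$ exceeds a suitable constant.

A \emph{run} of a word is a maximal factor consisting of one repeated letter. Let $x\alp\in\alp\Sig^*$. We call $x$ \emph{indecomposable} if it is not a product of two non-empty words of $P(x\alp)^*$. We call $x$ \emph{rigid} if $x\alp=yv$ with $v\in\alp\Sig^*$ and $y\in P(v)^*$ implies $y=\e$. For indecomposable words $x,x'$ of length $m$ we have
\begin{equation}\label{eq:same}
 x\in P(x'\alp)^*\ \text{ and }\ x'\in P(x\alp)^*\quad\Longrightarrow\quad x=x'.
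\end{equation}
Indeed, the second hypothesis gives $P(x'\alp)\sse P(x\alp)^*$ by Lemma~\ref{lem:pref}. The first one then forces $x\in P(x'\alp)$.

For $|u|\le N-k$, $x\in\Sig^m$, and $0\le i<N$ let
\[
 \lambda(u)=u\alp1^{3N-|u|-k},\qquad
 \rho(x,i)=1\,\ov{x\alp1^{2N+j}},
\]
where $0\le j<N$ and $m+k+j\equiv i\pmod N$. If $x\alp\in\alp\Sig^*$, $u\in P(x\alp)$, and $|u|\le r$, then
\begin{equation}\label{eq:yes}
 x^*\,\lambda(u)\,0^N\rho(x,|u|)\sse H.
\end{equation}
To see this, note that $\lambda(u)0^N\rho(x,|u|)=w\ov u$ with $w\in L$. This word arises from $w$ by a right step, and it admits any number of left steps with extension $x$. The next lemma is a partial converse.

\begin{lemma}\label{lem:forced}
Let $x\in\Sig^m$ be rigid, let $u'\in P(x\alp)$ with $|u'|<N$, and let $u\alp\in\alp\Sig^*$ with $|u|\le N-k$. Suppose that $N'\ge1$, that all runs of $x\alp$ and of $Xu\alp$ are shorter than $N$, and that
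\[
 z=X\,\lambda(u)\,0^{N'}\rho(x,|u'|)\in H.
\]
Then $N'=N$ and $X\in P(x\alp)^*$. If in addition $X=x$ and $x$ is indecomposable, then $u'\in P(u\alp)^*$.
\end{lemma}

\begin{proof}
Take a derivation of $z$ from some $w\in L$ without empty extensions. The word $w$ contains $1^{2N}0^N1$. A run of at least $2N$ ones occurs in $z$ only at the end of $\lambda(u)$ and, if $\ov1=1$, at the beginning of $\rho(x,|u'|)$. The latter is followed by a run shorter than $N$. Hence $N'=N$, and $w$ begins directly after $X$. So $z=Xw\ov Y$, where $Y\le x\alp1^j$ and $|Y|\equiv|u'|\pmod N$. In particular, $|Y|\ge|u'|$.

All stems begin with $\alp$, because $\ov z$ does. Every extension is a factor of $X$ or of $Y$, so its runs are shorter than $N$. Therefore no stem contains $1^{2N}$. We claim that every stem $c$ satisfies
\begin{equation}\label{eq:rigid}
 Y'\le Y,\quad Y'\in P(c)^*,\quad Y'c\le\ov z\qquad\Longrightarrow\qquad Y'=\e\ \text{ and }\ c\le x\alp.
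\end{equation}
As $c$ does not contain $1^{2N}$, the word $Y'c$ is a prefix of $x\alp1^{2N+j}$. The trailing ones take part in no occurrence of $\alp$. Hence $x\alp=Y'v$ with $v\in\alp\Sig^*$ and $P(c)\sse P(v)$. Rigidity gives $Y'=\e$, and $|c|\le m+k$ gives $c\le x\alp$.

By Lemma~\ref{lem:record} and \eqref{eq:rigid}, the stem of the last record, if there is any step, is a prefix of $x\alp$. If the stem of some record is a prefix of $x\alp$, then so is the stem of the preceding record, by Lemma~\ref{lem:record} and rigidity. Thus this holds for all records. All left steps have the primer $\alp$, since $w$ begins with $\alp$. So every left extension lies in $P(x\alp)^*$, and $X\in P(x\alp)^*$.

Now let $X=x$ be indecomposable, and let $u'\ne\e$. There is exactly one left step, and its stem is $x\alp$. A later right step would have its extension in $P(x\alp)$, so \eqref{eq:rigid} shows that there is none. Hence all right steps are applied to words beginning with $\lambda(u)$. Their stems do not contain $1^{2N}$, so they are prefixes of $\lambda(u)$. Since $|Y|\ge|u'|>0$, there is a first right step; let $\pi$ be its primer. Then $Y\pi$ is a prefix of a word in $P(\lambda(u))^*\lambda(u)$. It is also a prefix of $\ov z$ of length at least $|u'|+k$, so $u'\alp\le Y\pi$. Lemma~\ref{lem:pref} gives $u'\in P(\lambda(u))^*=P(u\alp)^*$.
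\end{proof}

Let $h=k+5$ and $I=\{0\}\cup\{i\mid h\le i\le\min\{\mu,N\}-k\}$. Then $|I|=\Omega(\min\{n,\mu+1\})$. A pair $(x,u)$ with $x\in\alp1^5\Sig^{m-h}$, $u\in P(x\alp)$, and $|u|\in I$ is \emph{good} if
\begin{enumerate}
\item[(a)] $x$ and $u$ are indecomposable, and $x$ is rigid,
\item[(b)] all runs of $x$ are shorter than $N/4$, and
\item[(c)] the suffix of $x$ of length $\lfloor m/2\rfloor$ occurs only once in $x$.
\end{enumerate}

\begin{lemma}\label{lem:good}
For every $i\in I$ there are $\Omega(q^m)$ good pairs $(x,u)$ with $|u|=i$.
\end{lemma}

\begin{proof}
Choose $x\in\alp1^5\Sig^{m-h}$ uniformly at random, and let $u$ be its prefix of length $i$. The event $u\in P(x\alp)$ has probability at least $q^{-k}$. We bound the probability that one of (a)--(c) fails. Note that, if a word $v$ begins with $\alp1^5$, then so does every non-empty word of $P(v)$.

If $x$ is decomposable, then for some $e$ with $h\le e\le m-h$ its suffix of length $e$ equals its prefix of length $e$. For given $e$ this prescribes each of the last $e$ letters in terms of an earlier letter. So the probability is at most $\sum_{e\ge h}q^{-e}\le2q^{-h}$. The same bound holds for $u$.

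If $x$ is not rigid, then $x=y_1\cdots y_gx'$ with $g\ge1$ and non-empty words $y_1,\dots,y_g\in P(x'\alp)$. Since $y_1\in P(x\alp)$, the word $y_1$ begins with $\alp1^5$, and hence so do $x'$ and $y_2,\dots,y_g$. The word $x$ is determined by $x'$ and the lengths of $y_1,\dots,y_g$. For given lengths the probability is therefore at most $q^{-|y_1\cdots y_g|}$, and in total it is at most $\sum_{g\ge1}(2q^{-h})^g\le4q^{-h}$. Thus (a) fails with probability at most $8q^{-h}\le q^{-k}/4$.

Prescribing the first $h$ letters of a random word increases probabilities by a factor of at most $q^h$. So (b) or (c) fails with probability at most $mq^h(q^{1-N/4}+q^{-\lfloor m/2\rfloor})$. This is at most $q^{-k}/4$ when $c_0$ and $m$ are large enough. Hence at least $q^{m-h-k}/2$ words $x$ yield a good pair.
\end{proof}

We give two fooling sets. By (b), all their crossed words meet the conditions on runs in Lemma~\ref{lem:forced}. By \eqref{eq:yes}, the uncrossed words lie in $H$. The first set consists of the pairs
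\[
 \bigl(x\,\lambda(u)\,0^e,\ \ 0^{N-e}\rho(x,|u|)\bigr)\qquad\text{for good $(x,u)$ and }1\le e\le N.
\]
Suppose that both crossed words for $(x,u,e)$ and $(x',u',e')$ lie in $H$. Lemma~\ref{lem:forced} and \eqref{eq:same} give $e=e'$ and $x=x'$. If $|u|<|u'|$, then the lemma also gives $u'\in P(u\alp)^*$, so $u'$ is a product of shorter words of $P(u'\alp)$. This contradicts (a). The case $|u'|<|u|$ is the same, so $u=u'$. We have found a fooling set of size $\Omega(q^m\,n\min\{n,\mu+1\})$.

The second set consists of the pairs
\[
 \bigl(x\,x_1,\ \ x_2\,\lambda(\e)\,0^N\rho(x,0)\bigr)\qquad\text{for good $(x,\e)$, }\ x=x_1x_2,\ \ k\le|x_1|\le m/2.
\]
Suppose that both crossed words for $x=x_1x_2$ and $x'=x_1'x_2'$ lie in $H$. By Lemma~\ref{lem:forced}, the word $X=xx_1x_2'$ lies in $P(x'\alp)^*$. As $x\alp\le X$, Lemma~\ref{lem:pref} gives $x\in P(x'\alp)^*$. Likewise $x'\in P(x\alp)^*$, so $x=x'$.

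Assume that $|x_1|<|x_1'|$, and write $X=X_1y$ with $X_1\in P(x\alp)^*$ and $\e\ne y\in P(x\alp)$. If $|y|\le|x_2'|$, then $x=y'y$ with $y'\ne\e$, and $y'\alp\le y'y\alp=x\alp$. So $x$ is decomposable. If $|y|>|x_2'|$, then the prefix $y$ of $x$ ends with $x_2'$, and (c) gives $y=x$. In this case $0<|X_1|<m$, so $x=X_1y'$ with $y'\ne\e$. From $x\alp\le X=X_1x$ we get $y'\alp\le x$, and again $x$ is decomposable. Both cases contradict (a), and the same applies if $|x_1'|<|x_1|$. So this is a fooling set of size $\Omega(mq^m)$.

The larger of the two sets proves Theorem~\ref{thm:nfa}(1). \qed

\medskip
The base $q$ cannot be lowered even if $L$ is not allowed to depend on $m$.

\begin{corollary}\label{cor:fixed}
For every real $\vartheta$ with $1<\vartheta<q$ there is a regular language $L$ such that, for all large $m$, every NFA for $\Hs(L,m,m)$ has at least $\vartheta^m$ states.
\end{corollary}

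\begin{proof}
Take the language $L$ above with a large fixed $N$. Consider the words $x=\alp1^{N-1}0x'$ of length $m$ in which all runs of $x'$ are shorter than $N-k-2$. The factor $1^{N-1}$ occurs once in $x\alp$, and it occurs in every non-empty word of $P(x\alp)$. Hence $x$ is indecomposable and rigid. By \eqref{eq:same}, \eqref{eq:yes}, and Lemma~\ref{lem:forced}, none of which needs $N$ to grow with $m$, the pairs $(x,\lambda(\e)0^N\rho(x,0))$ form a fooling set. We may compose $x'$ of non-constant blocks of length $B=\lfloor N/4\rfloor$ and one shorter block. This gives at least $(q^B-q)^{\lfloor(m-N-k)/B\rfloor}$ words, and $(q^B-q)^{1/B}>\vartheta$ for large $B$.
\end{proof}

\subsection{Proof of the Upper Bound}

Let $A$ be an NFA of size $n$ for $L$. We build an NFA for each language $\Psi_C(L)$ of Lemma~\ref{lem:chains}, and then we let deep chains with the same outer part share most of their states.

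\begin{lemma}\label{lem:stageNFA}
Let $\sigma=(\pi,b,s,y)$ be a left stage with stem $d$, and let $B$ be an NFA for $K$. An NFA for $\Psi_\sigma(K)$ is obtained by adding to $B$ a \emph{head} and a \emph{tail}, with $\Oh((|ys|+1)^4|d|)$ states in total, such that the following holds.
\begin{enumerate}
\item The head contains all initial states. The tail is a path labelled by $\ov d$, and its last state is the only final state.
\item The three parts are connected by $\e$-transitions from the head to $B$, from $B$ to the first state of the tail, and from the head to the tail.
\item An accepting path through $B$ reads a word $\tau\pi$ in the head, where $\tau\in\Pi(b)\cap\hat d\,\Pi(b)$. It leaves $B$ at a state from which $B$ accepts $\ov b$.
\item Every word that leads from an initial state to a state of the head lies in $\Pi(b)$. If it is longer than $d$, it also lies in $\hat d\,\Pi(b)$.
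\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Phi_\sigma(K)=T_\sigma(\pi,sb)\,\pi\cdot(\pi^{-1}K\ov b^{\,-1})\cdot\ov d$. We put an NFA for $T_\sigma(\pi,sb)\pi$ into the head, use $B$ for the quotient, and use the tail for $\ov d$.

For $S_\sigma$ we add to the head, for all $v,v'\in V_\sigma$, an NFA for $T_\sigma(\alp,v)$ followed by a path labelled by $v'$. Let $d=y'v$. Whenever $\eta'\le v'$, $\eta\le v$, and $\eta'\ov\eta\in H\cap\alp\Sig^*\ov v$, we add an $\e$-transition from the position after $\eta'$ on this path to the state of the tail from which $\ov{y'\eta}$ remains to be read.

The size bound follows from Lemma~\ref{lem:T}(3). We remove the useless states from the NFAs for the sets $T_\sigma$. Then every word read in the head from an initial state is a prefix of a word in $T_\sigma(\pi,sb)\pi$ or in some $T_\sigma(\alp,v)v'$. By Lemma~\ref{lem:T}(2), each word of these sets equals $d$ or lies in $\Pi(b)\cap\hat d\,\Pi(b)$, and $T_\sigma(\pi,sb)\sse\Pi(b)\cap\hat d\,\Pi(b)$. This gives statements 3 and~4.
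\end{proof}

For a right stage we use the mirror image: the tail is a path labelled by $d$ which starts in the only initial state, and the head contains the final states.

Given a chain, let $A_0=A$, and let $A_j$ arise from $A_{j-1}$ by this construction for $\sigma_j$. The \emph{right states} of $A_j$ are the states in the tails of left stages and in the heads of right stages. A transition that starts in a right state, or that leaves the copy of $A$, ends in a right state.

\begin{lemma}\label{lem:right}
If $A_j$ accepts $\ov\omega$ from a right state, then $\omega\in\Pi(b_j)\cdots\Pi(b_1)$. If moreover $\sigma_j$ is a right stage and $|\omega|>|d_j|$, then $\omega\in\hat d_j\,\Pi(b_j)\cdots\Pi(b_1)$.
\end{lemma}

\begin{proof}
We use induction on $j$. The automaton $A_0$ has no right states, and every set $\Pi(b_i)$ contains $\e$.

Let $\sigma_j$ be a left stage. If the path starts in the new tail, then $\omega\le d_j$ and $\omega\in\Pi(b_j)$. Otherwise $\omega=d_j\eta=y_js_j\cdot b_j\eta$, where $A_{j-1}$ accepts $\ov{b_j\eta}$ from a right state. As $y_js_j\in\Pi(b_j)$, the claim follows.

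Let $\sigma_j$ be a right stage with primer $\pi$. If the path starts in the new head, both claims follow from Lemma~\ref{lem:stageNFA}(4). Otherwise Lemma~\ref{lem:stageNFA}(3) gives $\omega=\tau\cdot\pi\eta$, where $\tau\in\Pi(b_j)\cap\hat d_j\Pi(b_j)$ and $A_{j-1}$ accepts $\ov{\pi\eta}$ from a right state. Again both claims follow.
\end{proof}

Write $G_C$ for the redundancy of a chain $C$, and $G_D$ for that of an outer part $D$. A chain has $\Oh(G_C+1)$ stages by \eqref{eq:t}, and each of them has $|y_js_j|\le G_C$. The two starred factors in $\Psi_C(L)$ need $\Oh(m+1)$ states. Hence $\Psi_C(L)$ has an NFA of size $n+\Oh((G_C+1)^5(m+1))$. By Lemma~\ref{lem:count}(2), all shallow chains together need $\Oh(q^m(n+m))$ states.

Now fix an outer part $D$. Let $\mathcal C_D$ be the set of deep chains with this outer part. By symmetry, assume that the first stage of $D$ is a left stage $(\alp,b,s,y)$. For $C\in\mathcal C_D$ let $K_C$ be the language accepted by $A_{p-1}$, where $p$ is the index of this stage in $C$, so that $b=b_p$. We construct an NFA for
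\[
 J_D=\bigcup_{C\in\mathcal C_D}K_C\,\ov b^{\,-1}.
\]

For each $C$ we take $A_{p-1}$ and declare those states final from which it accepts $\ov b$. The stage $\sigma_{p-1}$ is a right stage, $|b|>|d_{p-1}|$, and $C$ is deep. So no right state becomes final, by Lemma~\ref{lem:right}, and we delete all right states. Three parts remain:
\begin{enumerate}
\item[(i)] A path labelled by the prefix $d_{p-1}$ of $b$. It starts in the only initial state, and no other transition enters it.
\item[(ii)] States added by the stages $j\le p-2$. As $\sigma_p$ is long, these stages satisfy $|d_j|\le|d_{p-2}|\le G_C+k$. So there are $\Oh((G_C+1)^6)$ such states.
\item[(iii)] A copy of $A$, with some set of final states, which no transition leaves.
\end{enumerate}

We take the disjoint union of these automata and reduce it in two ways. First, a state of a path (i) is reached by exactly one word, and this word is a prefix of $b$. Identifying states that are reached by the same word does not change the language. So all these paths together need at most $|b|+1$ states.

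Second, the copies (iii) differ only in their final states and in the transitions that enter them. If $|\mathcal C_D|>n$, we replace them by $n$ copies $A^{f}$, one for each state $f$ of $A$, where $f$ is the only final state of $A^f$. A transition that entered the copy for $C$ is replaced by transitions to the corresponding state of every $A^f$ such that $f$ was final in that copy. This does not change the language either. Hence $J_D$ has an NFA of size at most
\[
 |b|+1+n\cdot\min\{n,|\mathcal C_D|\}+\sum_{C\in\mathcal C_D}\Oh\bigl((G_C+1)^6\bigr).
\]

The operators $\Psi_\sigma$ commute with non-empty unions, and the operator of the first stage of $D$ ignores all words that do not end with $\ov b$. Therefore $\bigcup_{C\in\mathcal C_D}\Psi_C(L)$ is obtained from $J_D\ov b$ by applying the operators of $D$ and attaching the two starred factors. By Lemmas~\ref{lem:few} and~\ref{lem:stageNFA}, this adds $\Oh((G_D+1)^5(m+1))$ states.

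It remains to sum over $D$. Lemma~\ref{lem:count} gives
\[
 \sum_D(G_D+1)^5=\Oh(q^m)\qquad\text{and}\qquad\sum_C(G_C+1)^6=\Oh((\mu+1)q^m).
\]
In particular, $\sum_D\min\{n,|\mathcal C_D|\}$ is bounded both by $\Oh(nq^m)$ and by $\Oh((\mu+1)q^m)$. Adding the shallow chains and one copy of $A$ for $L$ itself, we obtain an NFA for $H$ of size
\[
 \Oh\bigl(q^m(m+n+\mu+1)+q^m\,n\min\{n,\mu+1\}\bigr)=\Oh\bigl(q^m(m+n\cdot\min\{n,\mu+1\})\bigr).
\]
Every step of the construction is effective. This proves Theorem~\ref{thm:nfa}(2). \qed

\medskip
An NFA of size $M$ can be simulated in time $\Oh(M^2)$ per input letter. So the factor $2^{\Oh(m^2)}n^2$ in the membership test of \cite[Corollary~4.2]{Kop} improves as well.

\begin{corollary}
Let $L$ be given by an NFA of size $n$, and let $m\ge1$. After a preprocessing which does not depend on the input word, membership in $\Hs(L,\ell,r)$ can be decided in time $2^{\Oh(m)}n^2$ per letter.
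\end{corollary}

\section{Final Remarks and Open Problems}

The number of records in a derivation can grow with $m$. Nevertheless, Lemma~\ref{lem:count} shows that all derivations together need, up to a constant factor, no more terms than the two-step derivations of our example. Two facts are responsible for this: products of $\alp$-prefixes have a growth rate of at most $\varphi<q$, and a short word which has dropped out of the monoid $P(d_j)^*$ never returns.

Two questions are left open.
\begin{enumerate}
\item What is the exact order if $n<c_0\log(m+2)$? Our upper bound still holds in this range, and Corollary~\ref{cor:fixed} shows that no base smaller than $q$ works for all fixed languages. But we have not proved a matching lower bound there. In particular, does every fixed regular language have its own base smaller than $q$?
\item How large are deterministic automata for $\Hs(L,m,m)$? The subset construction gives a bound that is doubly exponential in $m$, and our lower bounds are only singly exponential.
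\end{enumerate}

\end{document}
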